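\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem*{defis}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The spectral band in any dimension]{The spectral band of non-selfadjoint perturbations of selfadjoint operators in any dimension}
\author{Claude}
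\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of $-h^2\Delta+V+i\eps q$ on a compact analytic manifold of any dimension, when $\eps$ is small but independent of $h$. Nothing is assumed about the classical flow. For almost every analytic $q$ and most small $\eps$, we show that a positive proportion of the eigenvalues lies near each edge of the band determined by the extreme ergodic averages of $q$. This holds even when the flow is ergodic. We also show that, as $\eps\to0$, the bulk of the spectrum follows a Weyl law for the Birkhoff average of $q$. As an application, we obtain a classical criterion for the breaking of $\mathcal{PT}$ symmetry.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the eigenvalues of a selfadjoint semi-classical operator perturbed by a small skew-adjoint term, whose size does not shrink with the Planck constant $h$. Our model is
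$$P^\eps=-h^2\Delta+V+i\eps q,$$
where $V$ and $q$ are real-valued analytic functions. Such operators describe absorption and gain, and they include the basic examples of $\mathcal{PT}$-symmetric quantum mechanics. Their eigenvalues lie in a strip of height $\mathcal O(\eps)$, and one wants to know where they are in this strip. Averaging along the classical flow shows that some regions contain few eigenvalues or none. Showing that a region does contain eigenvalues is much harder, because a non-normal operator can have very accurate quasimodes far from its spectrum.

In dimension one, the answer is a Bohr-Sommerfeld condition. Rouby \cite{Ro} proved, for analytic symbols and $\eps$ independent of $h$, that the eigenvalues $z$ near a regular connected energy level are obtained by quantizing a complex action integral:
$$\frac1{2\pi}\oint_{\gamma_z}\xi\,dx=hk+\mathcal O(h),\qquad k\in\mathbb Z .$$
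They therefore accumulate on a curve. To first order in $\eps$, this curve says that $\Im z/\eps$ is the average of $q$ over the closed orbit of energy $\Re z$. Versions for Toeplitz operators were obtained by Deleporte and Le Floch \cite{DL} and by R\'eguer \cite{Re}.

In higher dimension an energy level carries many invariant measures. The corresponding averages of $q$ fill an interval $[q_-,q_+]$, and the long time average $\langle q\rangle_\infty$ is in general a non-constant function. Lebeau \cite{Le} and Sj\"ostrand \cite{Sj00} showed, for $\eps=h$, that $\Im z/\eps$ is asymptotically confined to $[q_-,q_+]$. Two questions have been central since then (see \cite{An,No}):
\begin{itemize}
\item does the spectrum reach the edges $q_\pm$ of this band?
\item is $\Im z/\eps$ distributed like $\langle q\rangle_\infty$?
\end{itemize}
The known answers depend on the dynamics. In dimension two, Melin, Hitrik, Sj\"ostrand and V\~u Ng\d{o}c obtained Bohr-Sommerfeld conditions for periodic and for nearly integrable flows \cite{MS,HS04,HSV}. For integrable flows in dimension two, and $\eps$ bounded by a positive power of $h$, Hitrik and Sj\"ostrand proved a Weyl law between Diophantine levels \cite{HS12} and described the edges produced by rational tori \cite{HS18}. For ergodic flows and $\eps=h$, almost all eigenvalues concentrate at the mean of $q$ \cite{Sj00}. In negative curvature the others obey a fractal upper bound \cite{An}, and they may stay away from the edges \cite{Sc}. Anantharaman \cite{An} showed with the Selberg trace formula that twisted Laplacians on hyperbolic surfaces do reach the edges along a sequence, when $h|\log h|\le\eps\ll1$.

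We answer both questions positively in the regime of \cite{Ro}, for almost every analytic $q$ and most small $\eps$, in any dimension and for any flow. The main result is that the number of eigenvalues near each edge is of order $h^{-n}$, the order of the total number of eigenvalues. This is so even if the edge comes from a single unstable orbit. In particular, for ergodic flows the concentration at the mean, which holds for $\eps=h$, fails when $\eps$ is fixed.

The proof uses no normal form and no periodic orbits. It compares the eigenvalues with the singular values of a propagator at a time of order $1/\eps$, and bounds these from below by applying the Hopf boundary lemma in the complex coupling constant. Several ideas come from earlier work. Averaging by conjugation is taken from \cite{Sj00,HSV}. Randomness is used to tame the resolvent in \cite{HaSj,Da}, and Sj\"ostrand \cite{Sj10} exploited the symmetry of the kernel to do this with random potentials. Subharmonicity in a parameter gives lower bounds for Lyapunov exponents in \cite{He} and for resonances in \cite{Ch}. Our commutator estimates are in the spirit of Nelson \cite{Ne}.

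\medskip
\noindent\textit{Structure of the paper:}
\begin{itemize}
\item Section 1 contains the assumptions and the two main theorems;
\item Section 2 contains their proof;
\item Section 3 applies them to $\mathcal{PT}$-symmetric operators;
\item Section 4 discusses two examples.
\end{itemize}

\section{Result}

\subsection{Assumptions}
We work under the following assumptions.
\begin{enumerate}
\item[(A)] $M$ is a compact connected real analytic Riemannian manifold of dimension $n\ge1$, without boundary. We fix a real orthonormal basis $(e_l)_{l\in\N}$ of $L^2(M)$ with $-\Delta e_l=\mu_l^2e_l$, $\mu_l\ge0$, where $e_0$ is a positive constant.
\item[(B)] $V^0$ and $q^0$ are arbitrary real-valued analytic functions on $M$. We fix $\delta_0,\rho>0$ and a set $S\subset\N$, we put $\sigma_l=\delta_0e^{-\rho\mu_l}$, and
$$V=V^0+\sum_{l\in S}\omega_l\sigma_le_l,\qquad q=q^0+\sum_{l\notin S}\omega_l\sigma_le_l ,$$
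where the $\omega_l$ are independent and uniformly distributed in $[-1,1]$.
\item[(C)] The parameter $h$ tends to $0$ in a fixed set $\mathcal H\subset(0,1/2]$ such that $\sum_{h\in\mathcal H}e^{-1/h}<\infty$. For example, $h=1/k$ with $k\ge2$ an integer.
\end{enumerate}

An eigenfunction expansion with exponentially decaying coefficients is analytic \cite{Se}. So $V$ and $q$ are analytic for every $\omega$, and they depend neither on $h$ nor on $\eps$. The constant $\delta_0$ may be as small, and $\rho$ as large, as one wishes. If $S=\emptyset$, then $V$ is arbitrary and an almost sure statement is a statement about almost every analytic $q$, in the sense of prevalence \cite{HSY}. If $S=\N$, then $q$ is arbitrary and $V$ is generic.

We consider $P^\eps=-h^2\Delta+V+i\eps q$ on $L^2(M)$, with domain $H^2(M)$ and $\eps>0$. Its spectrum $\sigma(P^\eps)$ is discrete. Eigenvalues are always counted with algebraic multiplicity.

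\medskip
\noindent\texttt{Notation:}
\begin{itemize}
\item $p(x,\xi)=|\xi|^2+V(x)$, and $H_p$ is its Hamilton vector field;
\item $\langle q\rangle_T=\frac1T\int_0^Tq\circ\exp(tH_p)\,dt$, and $\langle q\rangle_\infty$ is its limit as $T\to\infty$, which exists almost everywhere on $T^*M$ by Birkhoff's theorem;
\item for $E\ge\min V$, $q_+(E)$ and $q_-(E)$ are the maximum and the minimum of $\int q\,d\mu$ over the $H_p$-invariant probability measures $\mu$ on $p^{-1}(E)$.
\end{itemize}

\begin{defi}
A property of the pair $(\eps,h)$ holds \emph{for most small $\eps$} if
$$\lim_{r\to0}\ \limsup_{h\to0,\ h\in\mathcal H}\ \frac1r\,\big|\{\eps\in[r,2r];\ \text{the property fails at }(\eps,h)\}\big|=0 .$$
\end{defi}

\subsection{Main result}

\begin{theo}\label{th1}
Assume \textup{(A)} to \textup{(C)}. Almost surely, the following holds for every $E\ge\min V$ and every $\eta>0$.
\begin{enumerate}
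\item[1.] There is $\eta'>0$ such that, for all sufficiently small $\eps$ and $h$, every eigenvalue $z$ of $P^\eps$ with $|\Re z-E|\le\eta'$ satisfies
$$q_-(E)-\eta<\Im z/\eps<q_+(E)+\eta .$$
\item[2.] There is $C>0$ such that, for most small $\eps$, each of the two rectangles
$$\{z\in\mathbb C;\ |\Re z-E|<\eta,\ |\Im z-\eps q_\pm(E)|<\eta\eps\}$$
contains at least $e^{-C/\eps}h^{-n}$ eigenvalues of $P^\eps$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th2}
Assume \textup{(A)} to \textup{(C)}. Almost surely, for every $f\in C_c(\R^2)$ and every $\eta>0$, we have for most small $\eps$:
$$\Big|(2\pi h)^n\sum_{z\in\sigma(P^\eps)}f\Big(\Re z,\frac{\Im z}\eps\Big)-\int_{T^*M}f\big(p,\langle q\rangle_\infty\big)\,dx\,d\xi\Big|<\eta .$$
\end{theo}

\begin{remark}
Part 1 of Theorem \ref{th1} holds for every $\omega$. It is essentially known \cite{Sj00,HSV}, and it comes out of the proof at no extra cost. Part 2 does not follow from Theorem \ref{th2}, since $q_\pm(E)$ may lie outside the essential range of $\langle q\rangle_\infty$.
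\end{remark}

\begin{remark}
The random perturbations of \cite{HaSj,Sj10} depend on $h$ and are much rougher than ours. They lead to a different Weyl law, with $q$ in place of $\langle q\rangle_\infty$.
\end{remark}

\begin{remark}
We do not locate individual eigenvalues, we do not claim that the factor $e^{-C/\eps}$ is optimal, and we do not remove the genericity assumption. The exceptional set of $\eps$ may depend on $h$. By Fatou's lemma, for every fixed $\eps$ in a set of density one at $0$, each conclusion holds for infinitely many $h\in\mathcal H$.
\end{remark}

\section{Proof}

The proof has four steps.
\begin{enumerate}
\item[Step 1:] we show that the resolvent is almost surely at most $e^{K/h}$, except very near the spectrum. Randomness is used only here.
\item[Step 2:] we deduce that the imaginary parts of the eigenvalues agree, up to $K/T$, with the growth rates of the singular values of a propagator at time $T$.
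\item[Step 3:] we bound these growth rates from above, for complex couplings, by averaging. Analyticity is used only here.
\item[Step 4:] we bound them from below. We need $T\ge K/\eps$, and at such times the propagator cannot be computed. Its derivative at zero coupling can be, and the Hopf lemma shows that this is enough.
\end{enumerate}

Adding a constant to $V^0$, we assume $V\ge2$ for all $\omega$. We put $Q=\|q\|_\infty$ and $r_0=(1+\sup_\omega Q)^{-1}$. For complex $\zeta$ with $|\zeta|\le r_0$, let
$$P_\zeta=-h^2\Delta+V+\zeta q,\qquad R=P_0^{-1},\qquad R_\zeta=P_\zeta^{-1}=R(1+\zeta qR)^{-1}.$$
Thus $P^\eps=P_{i\eps}$. The numerical range of $P^\eps$ lies in $\{\Re z\ge\min V,\ |\Im z|\le\eps Q\}$. We write its eigenvalues as $z=\lambda+i\eps y$, so that $\lambda\ge2$ and $|y|\le Q$.

For a bounded operator $X$, let $s_j(X)=\inf\{\|X-F\|;\ \rank F<j\}$ be its singular values. Recall that $\|\wedge^jX\|=s_1(X)\cdots s_j(X)$. Weyl's inequality \cite{Si} gives $\sum_{z\in\sigma(P^\eps)}|z|^{-n}\le\sum_js_j(R_{i\eps})^n\le2^n\tr R^n=\mathcal O(h^{-n})$. Hence, uniformly for $\eps\le r_0$,
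\begin{equation}\label{count}
\#\{z\in\sigma(P^\eps);\ \Re z\le L\}=\mathcal O_L(h^{-n}).
\end{equation}

\subsection{An almost sure resolvent estimate}

\begin{prop}\label{resolvent}
Almost surely, for every $L>0$ there is $K>0$ with the following property. For all small $h\in\mathcal H$ and all $\eps\in(0,r_0]$ outside a set of measure at most $e^{-1/h}$,
$$\|(P^\eps-z)^{-1}\|\le\eps^{-2}e^{K/h}d(z)^{-4}\quad\text{for }|z|\le L,$$
where $d(z)=\min(1,\dist(z,\sigma(P^\eps)))$.
\end{prop}

We first bound the resolvent by the second derivatives of a determinant. Fix $C_0>0$ and put $C_1=C_0+1$. Let $\Pi=\mathbf 1_{[0,C_1]}(-h^2\Delta)$, which has rank $N=\mathcal O(h^{-n})$. For a complex function $W$ with $\|W\|_\infty\le C_0$, set
$$\cL=-h^2\Delta+W,\qquad\tilde\cL=\cL+C_1\Pi,\qquad D(W)=\det(1-C_1\Pi\tilde\cL^{-1}).$$
We have $\Re\tilde\cL\ge1$, so $\|\tilde\cL^{-1}\|\le1$. The function $D$ is holomorphic in $W$, and it vanishes exactly when $\cL$ is not invertible. If $\Re W\ge1$, then $\|\cL^{-1}\|\le1$ and $D^{-1}=\det(1+C_1\Pi\cL^{-1})$. Therefore
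\begin{equation}\label{Dbounds}
|D(W)|\le(1+C_1)^N,\qquad\text{and}\qquad|D(W)|\ge(1+C_1)^{-N}\ \text{ if }\Re W\ge1 .
\end{equation}
We write $\partial_U$ for the derivative with respect to $W$ in the direction of a function $U$, and $J=\{l;\ h\mu_l\le4\sqrt{C_1}\}$.

\begin{lem}\label{hessian}
Let $W$ vary in a bounded subset of $C^\infty(M)$, with $\|W\|_\infty\le C_0$. There is $C>0$ such that, whenever $D(W)\ne0$,
$$\|\cL^{-1}\|\le h^{-C}\Big(1+\max_{l,m\in J}|\partial_{e_l}\partial_{e_m}\log D(W)|^{1/2}\Big).$$
\end{lem}

\begin{proof}
Let $\Gamma=\cL^{-1}-\tilde\cL^{-1}=C_1\cL^{-1}\Pi\tilde\cL^{-1}$. This operator has rank at most $N$ and a smooth kernel. The kernel satisfies $\Gamma(x,x')=\Gamma(x',x)$, because $\cL$ and $\Pi$ are equal to their transposes. Differentiating, we get
$$\partial_U\log D=\tr(U\Gamma),\qquad\partial_{U'}\Gamma=-\Gamma U'\Gamma-\Gamma U'\tilde\cL^{-1}-\tilde\cL^{-1}U'\Gamma .$$
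Put $F(x,x')=\Gamma(x,x')^2$. By the symmetry of $\Gamma$, the Fourier coefficients of $F$ are
$$F_{lm}=\iint e_l(x)e_m(x')F(x,x')\,dx\,dx'=\tr(e_l\Gamma e_m\Gamma).$$
For $l\in J$ we have $\|e_l\|_\infty\le h^{-C}$. Also $\|\Gamma\|_{\tr}\le\sqrt N\|\Gamma\|_{L^2}$, where $\|\cdot\|_{L^s}$ is the norm of the kernel on $M\times M$. Hence
\begin{equation}\label{Flm}
|F_{lm}|\le|\partial_{e_l}\partial_{e_m}\log D|+h^{-C}\|\Gamma\|_{L^2},\qquad l,m\in J .
\end{equation}

We now show that one of these coefficients is large. We have $\cL\Gamma=\Xi$, where $\Xi=C_1\Pi\tilde\cL^{-1}$ has kernel $C_1\sum_{h^2\mu_l^2\le C_1}e_l(x)(\tilde\cL^{-1}e_l)(x')$. By elliptic regularity, $\|\Xi\|_{L^4}\le h^{-C}$. If $\|\Gamma\|_{L^4}\le\|\Xi\|_{L^4}$, the lemma is proved, so assume the contrary. Multiply the equation $-h^2\Delta_x\Gamma=\Xi-W\Gamma$ by $|\Gamma|^2\overline\Gamma$, integrate, and take real parts. Since
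$$\Re\big(\nabla\Gamma\cdot\nabla(|\Gamma|^2\overline\Gamma)\big)=|\Gamma|^2|\nabla\Gamma|^2+\tfrac12\big|\nabla|\Gamma|^2\big|^2,$$
we obtain
$$\|h\nabla_xF\|_{L^2}^2=4\iint|\Gamma|^2|h\nabla_x\Gamma|^2\le4C_0\|\Gamma\|_{L^4}^4+4\|\Xi\|_{L^4}\|\Gamma\|_{L^4}^3\le4C_1\|F\|_{L^2}^2 .$$
The same bound holds for $\nabla_{x'}$. Thus $\sum h^2(\mu_l^2+\mu_m^2)|F_{lm}|^2\le8C_1\sum|F_{lm}|^2$, and the indices in $J\times J$ carry at least half of $\sum|F_{lm}|^2$. As $\#J=\mathcal O(h^{-n})$, there are $l,m\in J$ with
$$|F_{lm}|\ge ch^n\|F\|_{L^2}\ge c'h^n\|\Gamma\|_{L^2}^2 .$$
Together with \eqref{Flm} this bounds $\|\Gamma\|_{L^2}$. The lemma follows, since $\|\cL^{-1}\|\le1+\|\Gamma\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolvent}]
It is enough to treat integer values of $L$. Fix $\eps\le r_0$ and $z$ with $|z|\le L+1$, and let
$$W=V+i\eps q-z=W^0+\sum_l\omega_lc_le_l ,$$
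where $c_l=\sigma_l$ if $l\in S$ and $c_l=i\eps\sigma_l$ otherwise. Let $C_2$ be a bound for $\|W\|_\infty$, valid for all such $\eps,z$ and all $\omega\in[-3,3]^\N$. Put $\tau_0=2(C_2+1)$ and $\tau_1=8(\tau_0+\sigma_0e_0)$. Define $D$ with $C_0=C_2+2(\tau_0+\tau_1)$, and view it as a function of $\omega$.

Let $\mathbf 1_l$ be the $l$-th coordinate vector. For $l,m\in J$ and $s,s'=\pm1$, consider the direction
$$\mathbf v=\mathbf 1_0+\kappa(s\mathbf 1_l+s'\mathbf 1_m),\qquad\kappa=c\eps .$$
By polarization,
\begin{equation}\label{polar}
8\kappa^2c_lc_m\,\partial_{e_l}\partial_{e_m}\log D=\sum_{s,s'=\pm1}ss'\,\partial_{\mathbf v}^2\log D,\qquad|\kappa^2c_lc_m|\ge\eps^4e^{-C/h}.
\end{equation}
Replacing $\omega$ by $\omega+t\mathbf v$ changes $W$ into $W+\tau u$, with $\tau=tc_0e_0$. Since $\sigma_l\|e_l\|_\infty$ is bounded, we can fix $c\le1/2$ so small that $\|u-1\|_\infty\le1/2$.

Let $\omega\in[-3,3]^\N$. Then $\Re(W+\tau_0u)\ge1$. By \eqref{Dbounds}, the function $\theta(\tau)=D(W+\tau u)$ satisfies $|\theta|\le e^{CN}|\theta(\tau_0)|$ in the disc $|\tau-\tau_0|\le\tau_1$. By Jensen's formula and the Borel-Carath\'eodory inequality \cite[\S3.9, Lemma $\alpha$]{Ti}, it has $\mathcal O(N)$ zeros $\hat\tau_j$ in the concentric disc of radius $\tau_1/2$, and $\theta'/\theta-\sum(\tau-\hat\tau_j)^{-1}=\mathcal O(N)$ in the disc of radius $\tau_1/4$. We differentiate this with Cauchy's estimate and return to the variable $t$:
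$$\partial_t^2\log D(\omega+t\mathbf v)=-\sum_j(t-t_j)^{-2}+\mathcal O(N),\qquad|t|\le1 .$$
So the function $\Phi=|\partial_{\mathbf v}^2\log D|^{1/4}$ satisfies $\int_{-1}^1\Phi(\omega+t\mathbf v)\,dt\le CN$.

Let $\mathcal B'$ be the cube $[-1,1]^\N$ with the sides of index $0,l,m$ enlarged to $[-3,3]$. Give it the product of the measures $d\omega_j/2$, which has mass at most $27$. For each $t\in[-1,1]$ we have $\mathbb E\,\Phi\le\int_{\mathcal B'}\Phi(\omega+t\mathbf v)$. Integrating in $t$ gives $\mathbb E\,\Phi\le CN$. The same argument shows that $D\ne0$ almost surely. With Lemma \ref{hessian} and \eqref{polar}, we find $K_1$ such that
$$\mathbb E\,\|(P^\eps-z)^{-1}\|^{1/2}\le\eps^{-1}e^{K_1/h}.$$

Now let $I(\eps,h)$ be the integral of $\|(P^\eps-z)^{-1}\|^{1/2}$ over the disc $|z|\le L+1$. By Assumption (C), the sum $\sum_{h\in\mathcal H}e^{-(K_1+1)/h}\int_0^{r_0}\eps I(\eps,h)\,d\eps$ has finite expectation. Almost surely, its terms are less than $1$ for small $h$. Then $\eps I(\eps,h)\le e^{(K_1+2)/h}$ outside a set of $\eps$ of measure at most $e^{-1/h}$. Finally, $\|(P^\eps-z)^{-1}\|^{1/2}$ is subharmonic off the spectrum, so it is at most $I(\eps,h)/(\pi d(z)^2)$ for $|z|\le L$.
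\end{proof}

\subsection{Eigenvalues and singular values}

Let $\phi$ be a real polynomial with $\phi(0)>0$. It will be used to select an energy window. We define
$$\alpha_\zeta(w)=-w-\zeta\phi(w),\qquad A_\zeta=\alpha_\zeta(R_\zeta),\qquad U^T_\zeta=e^{-iTA_\zeta/h}.$$
The operator $A_\zeta$ is bounded and holomorphic in $\zeta$, and $A_\zeta^*=A_{\bar\zeta}$. If $z=\lambda+i\eps y$ is an eigenvalue of $P^\eps$, then, uniformly in $z$,
\begin{equation}\label{imalpha}
\eps^{-1}\Im\alpha_{i\eps}(1/z)=y/\lambda^2-\phi(1/\lambda)+\mathcal O(\eps).
\end{equation}
For small $\eps$ this is negative when $\lambda$ is large. So only finitely many of the numbers $\Im\alpha_{i\eps}(1/z)$ are positive. We list these as $\gamma_1\ge\gamma_2\ge\cdots$, with multiplicities, and complete the list by zeros. We compare the two means
$$\Lambda_k(\eps)=\frac1k\sum_{j\le k}\gamma_j,\qquad\Lambda_k^T(\zeta)=\frac h{kT}\sum_{j\le k}\log_+s_j(U^T_\zeta).$$

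\begin{prop}\label{compare}
\begin{enumerate}
\item[1.] For every $\omega$, we have $\Lambda_k(\eps)\le\Lambda^T_k(i\eps)$.
\item[2.] Almost surely, for every $\phi$ there is $K>0$ with the following property. Let $r$ be small, and let $h\in\mathcal H$ be small enough, depending on $r$. Then for all $\eps\in[r,2r]$ outside a set of measure at most $e^{-1/h}$, all $k\ge1$ and all $T>0$,
$$\Lambda^T_k(i\eps)\le\Lambda_k(\eps)+K/T+Kh .$$
\end{enumerate}
\end{prop}

\begin{proof}
Part 1 is Weyl's inequality for products of eigenvalues.

For Part 2, write $\mathsf R=R_{i\eps}$ and $\alpha=\alpha_{i\eps}$. The spectrum of $\mathsf R$ consists of $0$ and the points $1/z$. It lies in $\{\Re w\ge0,\ |w|\le1/2,\ |\Im w|\le\eps Q|w|^2\}$. Moreover
\begin{equation}\label{inv}
(w-\mathsf R)^{-1}=w^{-1}+w^{-2}(P^\eps-1/w)^{-1}.
\end{equation}
Put $\vartheta=\phi(0)/2$. Fix $w_0\in(0,1/4)$ so small that $\Re\phi(w)\ge\vartheta$ and $Q|w|^2\le\vartheta/2$ for $|w|\le3w_0$.

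By \eqref{count}, $\mathsf R$ has $\mathcal O(h^{-n})$ eigenvalues of modulus at least $w_0/2$. In each interval $[jh,(j+1)h]$, $j\in\mathbb Z$, choose a point at distance at least $ch^{n+1}$ from their real and imaginary parts. These points define a grid of rectangular cells with sides at most $2h$. Take a grid line $\Re w=w_1$ with $w_0\le w_1\le2w_0$. For small $\eps$ and $h$, the spectrum of $\mathsf R$ is covered by the box
$$\mathcal B_0=[-\vartheta\eps,w_1]+i[-\vartheta\eps,\vartheta\eps]\subset\{|w|\le3w_0\}$$
and by $\mathcal O(h^{-2})$ cells, contained in $\{\Re w\ge w_1,\ |w|\le1\}$. Note that $\Im\alpha\le0$ on $\mathcal B_0$.

On the left, top and bottom sides of $\mathcal B_0$, the point $1/w$ is at distance at least $c\eps$ from the numerical range of $P^\eps$. There $\|(w-\mathsf R)^{-1}\|=\mathcal O(\eps^{-3})$ by \eqref{inv}. All other sides lie on grid lines, where $|1/w|\le1/w_0$ and $d(1/w)\ge ch^{n+1}$. We apply Proposition \ref{resolvent} with $L=1/w_0$. Outside its exceptional set, and for $h$ small depending on $r$, we get $\|(w-\mathsf R)^{-1}\|\le e^{K'/h}$ on the boundaries of $\mathcal B_0$ and of all the cells. Here $K'$ does not depend on $r$.

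The operator $U^T_{i\eps}$ is the sum, over $\mathcal B_0$ and the cells, of
$$\frac1{2\pi i}\oint e^{-iT\alpha(w)/h}(w-\mathsf R)^{-1}\,dw .$$
The rank of the term given by a cell is the number of eigenvalues in that cell. Fix $j$. The cells on which $\Im\alpha>\gamma_j$ everywhere contribute an operator of rank less than $j$. On the other cells and on $\mathcal B_0$ we have $\Im\alpha\le\gamma_j+Ch$. Therefore
$$s_j(U^T_{i\eps})\le e^{(K'+1)/h}e^{T(\gamma_j+Ch)/h},$$
which gives the result.
\end{proof}

\subsection{The upper bound}

We have $A_0=-R$ and $\partial_\zeta A_\zeta|_{\zeta=0}=B$, where $B=RqR-\phi(R)$. These are $h$-pseudo-differential operators with principal symbols
$$a=-1/p,\qquad b=q/p^2-\phi(1/p).$$
Since $H_a=p^{-2}H_p$, the average of $b$ along $H_a$ during a time $T$ is
\begin{equation}\label{bT}
b_T=\frac1T\int_0^Tb\circ\exp(tH_a)\,dt=p^{-2}\langle q\rangle_{T/p^2}-\phi(1/p).
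\end{equation}
We want to replace $b$ by such an average, by conjugating with the exponential of an operator of size $\zeta/h$. We first construct a class of operators for which this is allowed.

Finite linear combinations of the $e_l$ are dense in $C^1(M)$. So we can fix $d$ such that $(e_1,\dots,e_d)$ embeds $M$ in $\R^d$. The analytic vector fields $X_i=\nabla e_i$, $1\le i\le d$, span each tangent space. Hence every analytic vector field is a combination of them with analytic coefficients. Put
$$Y_0=1,\qquad Y_i=-\sqrt{-1}\,hX_i,\qquad Z_{ij}=Y_iRY_j\quad(0\le i,j\le d).$$
The $Z_{ij}$ are bounded uniformly in $h$, because $P_0\ge1-h^2\Delta$. Let $\fA$ be the algebra of $h$-dependent operators generated by $h$, by the $Z_{ij}$ and by the multiplications by complex-valued analytic functions. It contains $R$ and $q$. It is stable under adjoints, because $Y_i^*-Y_i$ is $h$ times an analytic function.

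\begin{lem}\label{commut}
For $G,X\in\fA$ there is $C$ such that $\|\ad_G^mX\|\le C^{m+1}h^mm!$ for all $m\ge0$ and $h\le1$.
\end{lem}

\begin{proof}
In this proof the letters $p_{ab},c_a,c_a',c_{ab}$ denote analytic functions that depend polynomially on $h$, and the identities are computed on $C^\infty(M)$. We can write
$$P_0=\sum Y_ap_{ab}Y_b,\quad[Y_i,Y_k]=h\sum c_aY_a=h\sum Y_ac'_a,\quad[Y_k,P_0]=h\sum Y_ac_{ab}Y_b .$$
We use the Leibniz rule and the identity $[R,\cdot\,]=-R[P_0,\cdot\,]R$ to establish two facts.

(a) For an analytic function $f$, the operator $h^{-1}[Z_{ij},f]$ is a sum of a bounded number of products. Each product has exactly one factor $X_af$, at most two factors $Z_{kl}$ and at most one factor $p_{kl}$. Indeed,
$$[Z_{ij},f]=[Y_i,f]Z_{0j}+Z_{i0}[Y_j,f]-\sum\big(Z_{i0}[Y_a,f]p_{ab}Z_{bj}+Z_{ia}p_{ab}[Y_b,f]Z_{0j}\big).$$

(b) We have $[Z_{ij},Z_{kl}]\in h\fA$. To see this, write $Z=Z_{ij}$. The three formulas at the beginning of the proof give $[Z,Y_k]\in h\fA$. With (a), it follows that $[Z,P_0]\in h\sum Y_a\fA Y_b$. Then each term of
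$$[Z,Z_{kl}]=[Z,Y_k]RY_l-Y_kR[Z,P_0]RY_l+Y_kR[Z,Y_l]$$
belongs to $h\fA$.

Let $\mathcal F$ be the finite set of analytic functions that occur in $G$, in $X$, in the $p_{ab}$ and in fixed expressions for the $h^{-1}[Z_{ij},Z_{kl}]$. A \emph{letter} is either some $Z_{ij}$ or a function $X_{i_1}\cdots X_{i_s}f$ with $f\in\mathcal F$ and $s\ge0$. We give it the length $s+1$ and the weight $s!$, with $s=0$ for the $Z_{ij}$. A \emph{word} is a product of letters; lengths add and weights multiply. By Cauchy's estimates, a word of length $\ell$ and weight $\varpi$ has norm at most $C^\ell\varpi$. The \emph{mass} of a linear combination of words is the sum of their weights multiplied by the moduli of their coefficients.

By (a) and (b), $h^{-1}\ad_G$ turns a letter of length $s+1$ into a combination of words of length at most $s+1+C$, with mass at most $C(s+1)!$. By the Leibniz rule, it turns a word of length $\ell$ and weight $\varpi$ into a combination of words of length at most $\ell+C$, with mass at most $C\ell\varpi$. By induction, $h^{-m}\ad_G^mX$ is a combination of words of length at most $C'(m+1)$, with mass at most $(C')^{m+1}m!$. The lemma follows.
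\end{proof}

\begin{lem}\label{approx}
For all $T_1,\delta>0$ there is a selfadjoint $G\in\fA$ whose principal symbol $g$ satisfies $\|b+H_ag-b_{T_1}\|_\infty\le\delta$.
\end{lem}

\begin{proof}
The function $g_0=\int_0^{T_1}(1-t/T_1)\,b\circ\exp(tH_a)\,dt$ solves $H_ag_0=b_{T_1}-b$. The right-hand side is $\mathcal O(p^{-2})$. So we may take $g_1=\chi(p)g_0\in C_c^\infty(T^*M)$, with a cut-off $\chi$ equal to $1$ on a large interval, at the cost of an error $\delta/2$.

Consider the bounded map
$$\Theta(x,\xi)=\big((e_i(x))_{i\le d},\ 1/p,\ (\xi(X_i)/p)_{i\le d}\big).$$
It embeds $T^*M$ as a closed submanifold of the open half-space of $\R^{2d+1}$ where the middle coordinate is positive. Hence $g_1=\tilde g\circ\Theta$ for some $\tilde g\in C_c^\infty(\R^{2d+1})$. The components of $H_a\Theta$ are bounded. If a real polynomial $\hat g$ is close enough to $\tilde g$ in $C^1$ on a ball containing the range of $\Theta$, then $g=\hat g\circ\Theta$ satisfies $\|H_a(g-g_1)\|_\infty\le\delta/2$. The components of $\Theta$ are the principal symbols of $e_i$, $R$ and $Z_{i0}$. We substitute these operators in $\hat g$, in any order, and take the selfadjoint part.
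\end{proof}

\noindent\texttt{Notation:} for a bounded selfadjoint operator $X$, we set
$$\cM_k(X)=\frac1k\sup\{\tr(\Pi X);\ \Pi\text{ an orthogonal projection of rank at most }k\}.$$
For a selfadjoint $G\in\fA$, we set $B_G=B+\frac ih[A_0,G]$. Its principal symbol is $b+H_ag$.

\begin{prop}\label{upper}
Let $G\in\fA$ be selfadjoint. There are $C_G,r_G>0$ such that for $|\zeta|\le r_G$ with $\Im\zeta\ge0$, and all $k$, $T$ and $h$,
$$\Lambda^T_k(\zeta)\le\Im\zeta\,\big(\cM_k(B_G)+C_G(|\zeta|+1/T)\big).$$
\end{prop}

\begin{proof}
By Lemma \ref{commut}, for $X=R$ and $X=q$ the series
$$e^{-i\zeta G/h}Xe^{i\zeta G/h}=\sum_m\frac{(-i\zeta/h)^m}{m!}\ad_G^mX$$
is bounded uniformly in $h$, for $\zeta$ in a disc independent of $h$. Recall that $A_\zeta$ is a polynomial in $\zeta$ and $R(1+\zeta qR)^{-1}$. So $\tilde A_\zeta=e^{-i\zeta G/h}A_\zeta e^{i\zeta G/h}$ is holomorphic and uniformly bounded in a smaller disc. We have $\tilde A_\zeta^*=\tilde A_{\bar\zeta}$ and $\partial_\zeta\tilde A_\zeta|_{\zeta=0}=B_G$. Cauchy's estimates give, in operator norm,
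$$\Im\tilde A_\zeta=\frac{\tilde A_\zeta-\tilde A_{\bar\zeta}}{2i}=\Im\zeta\,\big(B_G+\mathcal O(|\zeta|)\big).$$

Let $j\le k$. For a bounded operator $X$, the generator of $t\mapsto\wedge^je^{tX}$ has real part at most $\sup_{\rank\Pi=j}\tr(\Pi\Re X)$. Applied to $X=-iT\tilde A_\zeta/h$, this gives
$$\log\|\wedge^je^{-iT\tilde A_\zeta/h}\|\le\frac{kT}h\,\Im\zeta\,\big(\cM_k(B_G)+C|\zeta|\big).$$
Since $\|e^{\pm i\zeta G/h}\|\le e^{\|G\|\Im\zeta/h}$, undoing the conjugation adds at most $2k\|G\|\Im\zeta/h$. We conclude by noting that
\begin{equation}\label{wedge}
\Lambda^T_k(\zeta)=\frac h{kT}\max_{0\le j\le k}\log\|\wedge^jU^T_\zeta\| .\qedhere
\end{equation}
\end{proof}

\subsection{The lower bound}

We use the following quantitative form of the Hopf boundary lemma.

\begin{lem}\label{hopf}
There is an absolute constant $C_*$ with the following property. If $v\ge0$ is superharmonic in the half-disc $\{|\zeta|<4r,\ \Im\zeta>0\}$, then
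$$\int_r^{2r}v(i\eps)\,d\eps\le C_*r^2\liminf_{\eps\to0^+}\frac{v(i\eps)}\eps .$$
\end{lem}

\begin{proof}
By scaling we take $r=1$. Let $\mathcal D$ be the disc $|\zeta-3i/2|<1$, let $\mathcal D_0$ be the closed concentric disc of radius $1/2$, and let $v_0=\min_{\mathcal D_0}v$.

In $\mathcal D$, the Riesz decomposition writes $v$ as a non-negative harmonic function plus the Green potential of a positive measure. The Green function $\mathcal G$ of $\mathcal D$ satisfies
$$\int_1^2\mathcal G(i\eps,w)\,d\eps\le C\dist(w,\partial\mathcal D)\le C'\mathcal G(\zeta,w),\qquad\zeta\in\mathcal D_0,\ w\in\mathcal D .$$
Together with Harnack's inequality for the harmonic part, this gives $\int_1^2v(i\eps)\,d\eps\le Cv_0$.

Let $\Omega$ be the harmonic function in the half-disc minus $\mathcal D_0$ that equals $1$ on $\partial\mathcal D_0$ and $0$ on the rest of the boundary. By the minimum principle, $v\ge v_0\Omega$. By the classical Hopf lemma, $\Omega(i\eps)\ge c\eps$ for small $\eps$.
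\end{proof}

\noindent\texttt{Notation:} $B^T=\frac1T\int_0^Te^{itA_0/h}Be^{-itA_0/h}\,dt$.

\begin{prop}\label{lower}
Let $4r\le r_0$. Assume that $\Lambda^T_k(\zeta)\le\beta\Im\zeta$ for $|\zeta|<4r$, $\Im\zeta>0$. Then
$$\frac1r\int_r^{2r}\Big(\beta-\frac{\Lambda^T_k(i\eps)}\eps\Big)d\eps\le C_*\big(\beta-\cM_k(B^T)\big),$$
and the integrand is non-negative.
\end{prop}

\begin{proof}
The operator $B^T+\phi(0)$ is compact and $\phi(0)>0$. So there is an orthogonal projection $\Pi$ of rank $j\le k$ with $\tr(\Pi B^T)=k\cM_k(B^T)$. Let $f(\zeta)$ be the determinant of $\Pi(U^T_0)^{-1}U^T_\zeta$ on the range of $\Pi$, with $f=1$ if $j=0$. It is holomorphic and $f(0)=1$. By Duhamel's formula,
$$\partial_\zeta\big((U_0^T)^{-1}U^T_\zeta\big)\big|_{\zeta=0}=-\frac{iT}hB^T,\qquad\text{so}\qquad f'(0)=-\frac{ikT}h\cM_k(B^T).$$
The function $u=\frac h{kT}\log|f|$ is subharmonic, and $u(i\eps)/\eps\to\cM_k(B^T)$ as $\eps\to0$, with $h$ and $T$ fixed. Since $U^T_0$ is unitary, $|f|\le\|\wedge^jU^T_\zeta\|$. So $u\le\Lambda^T_k$ by \eqref{wedge}. We apply Lemma \ref{hopf} to $v=\beta\Im\zeta-u$, and use that $\beta-\Lambda_k^T(i\eps)/\eps\le v(i\eps)/r$ on $[r,2r]$.
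\end{proof}

\subsection{The semi-classical limit}

We now let $h\to0$ and combine the four steps. We use the standard pseudo-differential calculus on $M$, for which we refer to \cite{Zw}.

\medskip
\noindent\texttt{Notation:} for $\nu>0$ and a bounded real function $f$ on $T^*M$, we set
$$m_\nu(f)=\frac1\nu\sup\Big\{\int_{\mathcal U}f\,dx\,d\xi;\ \vol(\mathcal U)\le\nu\Big\},\qquad k_\nu=\lfloor\nu(2\pi h)^{-n}\rfloor .$$

\begin{lem}\label{weyl}
Fix $G$, $T$ and $\nu$. As $h\to0$,
$$\cM_{k_\nu}(B_G)\to m_\nu(b+H_ag),\qquad\cM_{k_\nu}(B^T)\to m_\nu(b_T),$$
and $\limsup\cM_1(B_G)\le\sup(b+H_ag)_+$.
\end{lem}

\begin{proof}
The last statement is the G\aa rding inequality. Let $X$ be $B_G$ or $B^T$, and let $f$ be $b+H_ag$ or $b_T$ accordingly. Up to an error $\mathcal O(h)$ in norm, $X+\phi(0)$ is a selfadjoint pseudo-differential operator of order $-2$ with principal symbol $f+\phi(0)$. For $B^T$ this is Egorov's theorem at the fixed time $T$. The error changes $\cM_k$ by $\mathcal O(h)$, so we may ignore it.

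For $j\ge2n$, the trace formula gives $(2\pi h)^n\tr(X+\phi(0))^j\to\int(f+\phi(0))^j$. By the Weierstrass theorem, $(2\pi h)^n\tr(X-s)_+\to\int(f-s)_+$ for each $s\ge0$. The convergence is uniform in $s$, by monotonicity. It remains to use
$$k\cM_k(X)=\min_{s\ge0}\big(ks+\tr(X-s)_+\big),\qquad\nu m_\nu(f)=\min_{s\ge0}\Big(\nu s+\int(f-s)_+\Big).\qedhere$$
\end{proof}

From now on we fix $\omega$ in the almost sure set of Proposition \ref{resolvent}.

\begin{prop}\label{key}
Let $\phi$ be given, and let $K$ be as in Proposition \ref{compare}. Let $\nu=\nu(r)>0$ and $T=T(r)$ be functions of $r$, with $T\to\infty$ as $r\to0$. Assume that $\beta_0\ge0$ satisfies
\begin{equation}\label{hyp}
\limsup_{T_1\to\infty}\ \limsup_{r\to0}\ m_{\nu(r)}(b_{T_1})\le\beta_0\le\liminf_{r\to0}\ m_{\nu(r)}(b_{T(r)}).
\end{equation}
Then for every $\eta>0$, the proportion of $\eps\in[r,2r]$ for which
$$\beta_0-\frac K{rT}-\eta\le\frac{\Lambda_{k_\nu}(\eps)}\eps\le\beta_0+\eta$$
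fails tends to $0$, when first $h\to0$ and then $r\to0$.
\end{prop}

\begin{proof}
Let $0<\delta<\eta/4$ and write $k=k_\nu$. Choose $T_1$ with $\limsup_{r\to0}m_\nu(b_{T_1})\le\beta_0+\delta$, and choose $G$ by Lemma \ref{approx}. Take $r$ small, and then $h$ small. By Lemma \ref{weyl},
$$\cM_k(B_G)+C_G(4r+1/T)\le\beta:=\beta_0+4\delta,\qquad\cM_k(B^T)\ge\beta_0-\delta .$$
By Proposition \ref{upper}, the hypothesis of Proposition \ref{lower} holds. So $\beta-\Lambda^T_k(i\eps)/\eps$ is non-negative on $[r,2r]$, with mean at most $5C_*\delta$. It exceeds $\eta/2$ on a proportion at most $10C_*\delta/\eta$ of this interval. Proposition \ref{compare} then gives both inequalities, outside a proportion at most $10C_*\delta/\eta+e^{-1/h}/r$. Since $\delta$ is arbitrary, the result follows.
\end{proof}

It remains to choose $\phi$. On the strip $[2,\infty)\times[-Q,Q]$ we put
$$\Psi_\phi(\lambda,y)=\big(y/\lambda^2-\phi(1/\lambda)\big)_+ .$$
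By \eqref{imalpha}, the numbers $\gamma_j/\eps$ are the values of $\Psi_\phi$ at the eigenvalues, up to $\mathcal O(\eps)$. If $\psi$ is a continuous function on $[2,\infty)$, equal to $Q+1$ on some interval $[L,\infty)$, we also put
$$\Psi^\psi(\lambda,y)=(y-\psi(\lambda))_+/\lambda^2 .$$

\begin{lem}\label{poly}
For every such $\psi$ and every $\delta>0$, there is a real polynomial $\phi$ with $\phi(0)>0$ such that $|\Psi_\phi-\Psi^\psi|\le\delta$ on the strip and $\Psi_\phi=0$ for $\lambda\ge L$.
\end{lem}

\begin{proof}
Consider the continuous function equal to $w^2\psi(1/w)$ on $[1/L,1/2]$ and to $(Q+1)/L^2$ on $[0,1/L]$. Approximate it uniformly by a polynomial, to within $\min(\delta,1/(2L^2))$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Changing $q$ into $-q$ replaces $P^\eps$ by its adjoint, and this preserves the estimate of Proposition \ref{resolvent}. So it suffices to treat the upper edge. We may assume $\eta<1$.

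A weak limit of invariant probability measures on levels $p^{-1}(\lambda_j)$, with $\lambda_j\to\lambda$, is an invariant probability measure on $p^{-1}(\lambda)$. Hence $q_+$ is upper semi-continuous. For a given $\phi$, define
$$\beta_0=\max_{\lambda\ge\min V}\Psi_\phi(\lambda,q_+(\lambda)).$$
We claim that
\begin{equation}\label{erg}
\sup(b_T)_+\ge\beta_0\ \text{ for all }T,\qquad\lim_{T\to\infty}\sup(b_T)_+=\beta_0 .
\end{equation}
The inequality follows by integrating \eqref{bT} against a maximizing invariant measure. For the limit, note that $b_T<0$ outside a compact invariant set independent of $T$. Consider orbit segments of length $T\to\infty$ in this set on which the maximum of $b_T$ is attained. Any weak limit of their normalized time measures is invariant and carried by a single energy level. Its integral of $b$ is therefore at most $\beta_0$, which proves \eqref{erg}.

We apply Part 1 of Proposition \ref{compare} and Proposition \ref{upper} with $k=1$, and let $T\to\infty$. This gives $\gamma_1\le\eps(\cM_1(B_G)+C_G\eps)$. By \eqref{erg} and Lemmas \ref{approx} and \ref{weyl}, we obtain for every $\delta>0$:
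\begin{equation}\label{top}
\gamma_1/\eps\le\beta_0+\delta\quad\text{for all sufficiently small $\eps$ and $h$.}
\end{equation}

\medskip
\noindent\textit{Proof of Part 1.} Choose $\eta'\in(0,\eta)$ such that $q_+(\lambda)\le q_+(E)+\eta/2$ for $|\lambda-E|\le2\eta'$. Take $\psi\ge q_+(E)+\eta/2$, with equality for $|\lambda-E|\le\eta'$, and with $\psi=Q+1$ for $|\lambda-E|\ge2\eta'$. Then $\Psi^\psi(\lambda,q_+(\lambda))=0$ for all $\lambda$. The polynomial of Lemma \ref{poly} thus has $\beta_0\le\delta$. By \eqref{top} and \eqref{imalpha}, every eigenvalue satisfies $\Psi^\psi(\lambda,y)\le4\delta$ when $\eps$ and $h$ are small. If $|\lambda-E|\le\eta'$, this gives $y\le q_+(E)+\eta/2+4\delta(E+1)^2$. We take $\delta$ small enough to conclude.

\medskip
\noindent\textit{Proof of Part 2.} Take now $\psi\ge q_+(E)-\eta/2$, with equality at $\lambda=E$, and with $\psi=Q+1$ for $|\lambda-E|\ge\eta'$. Fix $\phi$ by Lemma \ref{poly} with $\delta=\eta/(20E^2)$. Since $\Psi^\psi(E,q_+(E))=10\delta$, we have $\beta_0\ge9\delta>0$.

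Set $T=4K/(\beta_0r)$. On the compact set considered above and near it, $b_T$ has Lipschitz constant at most $Ce^{CT}$, by Gronwall's lemma. By \eqref{erg}, we have $b_T\ge\beta_0-r$ on a ball of radius $cre^{-CT}$. For small $r$, this ball has volume at least $\nu=e^{-C'/r}$. Hence $m_\nu(b_T)\ge\beta_0-r$. Also $m_\nu(b_{T_1})\le\sup(b_{T_1})_+$ for every $T_1$. So \eqref{hyp} holds.

We apply Proposition \ref{key} with $\beta_0/4$ in place of $\eta$. For most small $\eps$, the mean of $\gamma_1/\eps,\dots,\gamma_{k_\nu}/\eps$ is at least $\beta_0/2$. By \eqref{top}, each of these numbers is at most $2\beta_0$. So at least $k_\nu/8$ of them exceed $\beta_0/4$.

By \eqref{imalpha}, the corresponding eigenvalues satisfy $\Psi_\phi(\lambda,y)\ge\beta_0/5>\delta$, and hence $\Psi^\psi(\lambda,y)>0$. This means that $y>\psi(\lambda)$, which forces $|\lambda-E|<\eta'$ and $y>q_+(E)-\eta/2$. By Part 1, we also have $y<q_+(E)+\eta$. Finally $k_\nu/8\ge e^{-C/\eps}h^{-n}$ for $\eps\in[r,2r]$ and small $h$, with $C$ independent of $r$. \qed

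\subsection{Proof of Theorem \ref{th2}}

We first take $f=\Psi_\phi$. Choose $L$ such that $Q/\lambda^2-\phi(1/\lambda)\le-\phi(0)/2$ for $\lambda\ge L$. By \eqref{count}, we can fix $\nu\ge\vol\{p\le L\}$ such that $k_\nu$ exceeds the number of eigenvalues with real part at most $L$. Then \eqref{imalpha} gives
$$k_\nu\frac{\Lambda_{k_\nu}(\eps)}\eps=\sum_{z\in\sigma(P^\eps)}\Psi_\phi\Big(\Re z,\frac{\Im z}\eps\Big)+\mathcal O(\eps h^{-n}).$$
On the classical side, $\nu m_\nu(b_T)=\int(b_T)_+$ for every $T$. By \eqref{bT}, Birkhoff's theorem and dominated convergence, this tends to $\int\Psi_\phi(p,\langle q\rangle_\infty)$ as $T\to\infty$. So \eqref{hyp} holds with this constant $\nu$, with $T=r^{-2}$ and with $\beta_0=\nu^{-1}\int\Psi_\phi(p,\langle q\rangle_\infty)$. Proposition \ref{key} proves the theorem for $f=\Psi_\phi$.

For a general $f$, only the restriction to the strip matters. Choose $L>2$ such that $f=0$ for $\lambda\ge L$, and let $\mathcal X=[2,L)\times[-Q,Q]$. The functions in $C_0(\mathcal X)$ for which the theorem holds form a vector space. By \eqref{count}, this space is closed for the uniform norm. By Lemma \ref{poly}, it contains every $\Psi^\psi$ with $\psi=Q+1$ on $[L,\infty)$.

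Let $\mu$ be a finite signed measure on $\mathcal X$ that annihilates all these $\Psi^\psi$. Given $s\in\R$ and an interval $I\subset[2,L)$, let $\psi$ converge boundedly to the function equal to $s$ on $I$ and to $Q+1$ elsewhere. We get
$$\int_{\lambda\in I}(y-s)_+\lambda^{-2}\,d\mu=0 .$$
Differentiating twice in $s$, in the sense of distributions, shows that $\mu=0$. By the Hahn-Banach theorem, our space is all of $C_0(\mathcal X)$. \qed

\section{Application to $\mathcal{PT}$-symmetric operators}

In dimension one, a small analytic $\mathcal{PT}$-symmetric perturbation of a single well has real spectrum \cite{BM,Ro}, while a double well produces non-real eigenvalues \cite{MBRS}. In any dimension, Sj\"ostrand \cite{Sj11} showed that rough random perturbations produce many non-real eigenvalues, and he asked for criteria in the analytic case. We give one that decides, for generic coefficients, whether the spectrum leaves the real axis at first order in $\eps$.

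Let $\iota$ be an isometric involution of $M$, and let $\mathcal Pu=u\circ\iota$ and $\mathcal Tu=\bar u$. We choose each $e_l$ even or odd with respect to $\iota$. In Assumption (B), we take $V^0$ even, $q^0$ odd and $S=\{l;\ e_l\text{ is even}\}$. Then $V$ is even and $q$ is odd, so $P^\eps$ commutes with $\mathcal{PT}$.

\begin{defis}
The level $E$ is \emph{symmetric} if every invariant probability measure on $p^{-1}(E)$ projects to an $\iota$-invariant measure on $M$.
\end{defis}

This condition involves only the metric and $V$. It fails as soon as one closed orbit of energy $E$ has a projection that is not preserved by $\iota$.

\begin{theo}\label{th3}
Fix $E\in\R$. Almost surely, if $E\ge\min V$, one of the following holds.
\begin{enumerate}
\item[1.] The level $E$ is symmetric. Then for every $\eta>0$ and all sufficiently small $\eps$ and $h$, the eigenvalues of $P^\eps$ with real part close enough to $E$ satisfy $|\Im z|<\eta\eps$.
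\item[2.] The level $E$ is not symmetric. Then $q_+(E)>0$, and for every $\eta>0$ there is $C$ such that, for most small $\eps$, at least $e^{-C/\eps}h^{-n}$ eigenvalues of $P^\eps$ satisfy $|\Re z-E|<\eta$ and $\Im z>\eps q_+(E)/2$.
\end{enumerate}
\end{theo}

\begin{proof}
The lift of $\iota$ to $T^*M$ preserves the flow and changes $q$ into $-q$. Hence $q_-(E)=-q_+(E)$. If the level is symmetric, both numbers vanish, and we apply Part 1 of Theorem \ref{th1}.

Otherwise, condition on $(\omega_l)_{l\in S}$, which determines $V$. Choose an invariant measure $\mu$ on $p^{-1}(E)$ whose projection is not $\iota$-invariant. The span of the $e_l$ is dense in $C(M)$, so $\int e_l\,d\mu\ne0$ for some odd $e_l$. When the other variables are fixed, $\int q\,d\mu$ vanishes for at most one value of $\omega_l$. So $q_+(E)>0$ almost surely, and we apply Part 2 of Theorem \ref{th1}.
\end{proof}

In the first case we do not claim that the eigenvalues are exactly real.

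\section{Examples}

\subsection{Dimension one}
Let $n=1$, and let $p^{-1}(E)$ be a regular connected curve. It carries a single invariant probability measure, so $q_+(E)=q_-(E)$ is the average of $q$ over the orbit. The band reduces to the first order approximation of the Bohr-Sommerfeld curve of \cite{Ro}. In the setting of Section 3, the levels of a symmetric single well are symmetric. The levels below the barrier of a double well are not. This agrees with \cite{BM,MBRS}.

\subsection{Ergodic geodesic flows}
Let $n\ge2$, let $V$ be constant and let $S=\emptyset$. Assume that the geodesic flow is ergodic, as it is in negative curvature. Then $\langle q\rangle_\infty$ equals the mean value $\bar q$ of $q$ on $M$, and $q_\pm(E)$ do not depend on $E>V$. A closed geodesic carries a measure that is singular with respect to the volume. As in the proof of Theorem \ref{th3}, the average of $q$ over it is almost surely different from $\bar q$. So at least one of the two edges differs from $\bar q$.

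Fix a small $\eta>0$, and consider the proportion of eigenvalues in a fixed energy window above $V$ for which $|\Im z/\eps-\bar q|>\eta$. For $\eps=h$, this proportion tends to $0$ with $h$ \cite{Sj00}. For fixed $\eps$ it does not: by Theorem \ref{th1}, it is at least $e^{-C/\eps}$ for most small $\eps$, uniformly in $h$. By Theorem \ref{th2}, it becomes small only when $\eps$ does.

\end{document}
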